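\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\numberwithin{equation}{section}

\title[Higher-order Benjamin-Ono equation]{Long time limit behavior and soliton resolution for a higher-order Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the solutions of the higher-order Benjamin-Ono equation of Craig, Guyenne and Kalisch up to time $T/\epsilon$, where $\epsilon$ is the small parameter of the model and $T$ is arbitrary. The initial data are smooth, localized and of any size, and no relation between the coefficients is assumed. The solution resolves into the solitons and the radiation of the Benjamin-Ono solution with the same datum, with explicit corrections to the speeds of the solitons and to the phase of the radiation. As a consequence, the Benjamin-Ono approximation is valid on $[0,T_\epsilon]$ whenever $\epsilon T_\epsilon\to0$. Except possibly for multisolitons, it is valid only then.
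\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the higher-order Benjamin-Ono equation
\begin{equation}\label{hoBO}
\partial_tv-b\mathcal H\partial_x^2v-a\e\partial_x^3v
=cv\partial_xv-d\e\partial_x\big(v\mathcal H\partial_xv+\mathcal H(v\partial_xv)\big),
\end{equation}
for a real function $v$ of $t,x\in\R$. The constants $a,b,c,d$ are positive, $\e>0$ is small, and $\mathcal H$ is the Hilbert transform, normalized by $\mathcal H\partial_x=|D|$.

Craig, Guyenne and Kalisch \cite{CGK} obtained \eqref{hoBO} as a model for long waves on the interface between two fluids, one of which is infinitely deep. For $\e=0$ it is the Benjamin-Ono equation, which was justified as a first order model in \cite{Pa}. The additional terms have size $\e$, so one expects them to act at times of order $1/\e$.

The substitution $v(t,x)=-\frac{2b}cu(bt,x)$ turns \eqref{hoBO} into
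\begin{equation}\label{eq}
\partial_tu=B(u)+\e Y(u),\qquad B(u)=\partial_x(|D|u-u^2),\qquad Y(u)=\partial_xR(u),
\end{equation}
where
\[
R(u)=\alpha\partial_x^2u+\beta\big(u|D|u+\tfrac12|D|(u^2)\big),\qquad \alpha=\frac ab,\quad \beta=\frac{2d}c .
\]
We work with \eqref{eq} from now on, which frees the letters $a,b,c,d$. We put $\mu=2\beta-3\alpha$. The flow is denoted by $S_\e(t)$, the Benjamin-Ono flow by $S(t)=S_0(t)$, and the linear group by $V_\e(t)=e^{t(\partial_x|D|+\e\alpha\partial_x^3)}$.

Linares, Pilod and Ponce \cite{LPP} solved the Cauchy problem locally in $H^s(\R)$, $s\ge2$. Molinet and Pilod \cite{MP} proved global well-posedness for every $s\ge1$. They also showed that $S_\e(t)u_0\to S(t)u_0$ in $H^1$ on bounded time intervals when $\mu=0$, that is, when the ratio of the densities is $\sqrt3$. As they observe, the two dispersive terms enter the energy with opposite signs, so the conservation laws give no bound above $L^2$ that is uniform in $\e$. Even when such bounds are known, iterating a local comparison only reaches times of order $\log(1/\e)$; see \cite{HJ} for a recent result of this kind for the Boussinesq equation. We address here the two questions that remain. For how long does the Benjamin-Ono equation approximate \eqref{eq}, and what happens at the time scale where the second order terms act?

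We consider data in the class
\[
\Sigma=\{u_0\in H^\infty(\R)\ :\ u_0\text{ real},\ xu_0\in L^2(\R)\}.
\]
It contains the real Schwartz functions and the profiles $Q_c(x)=2c/(1+c^2x^2)$ of the Benjamin-Ono solitons $Q_c(x-ct)$. By a theorem of Wu \cite[Theorem 1.2]{Wu}, the Lax operator $L_{u_0}$ of $u_0\in\Sigma$ (see Section \ref{prel}) has finitely many negative eigenvalues $-c_1/2<\dots<-c_N/2$, where $N\ge0$. There are $y_1,\dots,y_N\in\R$ and $u_+\in H^\infty(\R)$ such that, in every $H^s$,
\begin{equation}\label{SR}
S(t)u_0-\sum_{j=1}^NQ_{c_j}(\cdot-y_j-c_jt)-V_0(t)u_+\longrightarrow0\quad\text{as }t\to+\infty .
\end{equation}
This soliton resolution is due to Gassot, G\'erard and Miller \cite{GGM}, who assume less smoothness and somewhat more decay. The version \eqref{SR} will come out of our proof when $\e=0$.

Our main result is the following.

\begin{theorem}\label{theo1}
Let $\alpha,\beta>0$ and $u_0\in\Sigma$. Let $f_j(t)$ be a normalized eigenfunction of $L_{S(t)u_0}$ for the eigenvalue $-c_j/2$. Then the limits
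\begin{equation}\label{gamma}
\gamma_j=\frac32(\alpha-2\beta)c_j^2+2\lim_{t_0\to\infty}\int_0^{t_0}\!\!\int_\R|f_j(t)|^2\,Y(S(t)u_0)\,dx\,dt
\end{equation}
exist. Set
\[
\Delta_\e(t)=\sum_{j=1}^N\big(Q_{c_j}(\cdot-y_j-c_jt-\gamma_j\e t)-Q_{c_j}(\cdot-y_j-c_jt)\big)+\big(V_\e(t)-V_0(t)\big)u_+ .
\]
For all $T>0$ and $s\ge0$,
\begin{equation}\label{main}
\sup_{0\le t\le T/\e}\|S_\e(t)u_0-S(t)u_0-\Delta_\e(t)\|_{H^s}\longrightarrow0\quad\text{as }\e\to0 .
\end{equation}
Moreover, for small $\e$ and $1\le t\le T/\e$, the function $S_\e(t)u_0$ lies within $C(u_0,T)t^{-1/2}$ in $L^\infty$ of a sum of $N$ soliton profiles.
\end{theorem}

In view of \eqref{SR}, for $1\ll t\le T/\e$ we have
\[
S_\e(t)u_0=\sum_{j=1}^NQ_{c_j}\big(\cdot-y_j-(c_j+\e\gamma_j)t\big)+V_\e(t)u_++o(1).
\]
The first term of $\gamma_j$ is the correction to the speed of an isolated soliton. The second is the change of its amplitude during its interaction with the rest of the solution.

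Theorem \ref{theo1} gives the exact time of validity of the Benjamin-Ono approximation.

\begin{theorem}\label{theo2}
Let $u_0\in\Sigma$. There is $C=C(u_0)$ such that, as $\e\to0$,
\[
\|S_\e(t)u_0-S(t)u_0\|_{L^2}\le C\e|t|+o(1)\quad\text{uniformly in }t\in\R .
\]
If $\e T_\e\to0$, then $\sup_{|t|\le T_\e}\|S_\e(t)u_0-S(t)u_0\|_{H^s}\to0$ for every $s$. Conversely, suppose that $u_0$ is not a finite (or empty) sum of translated soliton profiles. If $\sup_{0\le t\le T_\e}\|S_\e(t)u_0-S(t)u_0\|_{L^2}\to0$, then $\e T_\e\to0$.
\end{theorem}

The idea that a second order long wave model behaves like an integrable one up to times $1/\e$ goes back, at a formal level, to Kodama \cite{Ko}. On the line, Deift and Zhou \cite{DZ} developed a rigorous large data perturbation theory for the defocusing cubic Schr\"odinger equation; see also \cite{CLT}. There the perturbation has higher degree than the equation, and there are no solitons. On the circle, Bambusi and G\'erard \cite{BG} proved the stability of the actions near finite gap tori for some perturbations of the Benjamin-Ono equation. In \eqref{eq} the perturbation is linear and quadratic, it has order three, and solitons coexist with radiation of arbitrary size.

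The proof rests on one quantity, $J=(X+2tL_u)\Pi u$, where $\Pi$ is the projection on positive frequencies and $X$ is the position operator of the Hardy space. It is a Lax pair form of the nonlinear vector field that Ifrim and Tataru \cite{IT} used for small data. The operator $X+2tL_u$ also underlies G\'erard's explicit formula \cite{Ge} and the virial identities of \cite{KLV}. We first show that, at a fixed large time, a bound on $\|J\|_{L^2}$ and a gap in the spectrum force $u$ to be a sum of solitons plus $O(t^{-1/2})$. No smallness is needed, because $\Pi u$ solves a system of differential equations in the upper half-plane that is almost linear in reciprocal variables. This argument is in the spirit of Mourre's differential inequality \cite{Mo}. We then show that $J$ stays bounded for $t\le T/\e$. The source term in its equation has size $\e t$, but its quadratic part and its soliton part can be removed by bounded corrections, and what remains is $O(\e)$.

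Our data are smoother and more localized than those of \cite{MP}, and we obtain no rate in \eqref{main}. The signs of $\alpha$ and $\beta$ serve only to quote global existence. The proof works whenever $\alpha\ne0$ and smooth solutions are global, which includes the Benjamin equation $\beta=0$.

Section \ref{prel} contains the notation and the algebraic facts. Uniform Sobolev bounds are proved in Section \ref{energy} and the fixed time estimates in Section \ref{decay}. We bound $J$ in Section \ref{vf}, and we follow the solitons and the radiation in Section \ref{asy}. The theorems are proved in Section \ref{proofs}.

\section{Notation and preliminary results}\label{prel}

\subsection{Notation}
We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $\langle f,h\rangle=\int f\bar h$, $\|f\|=\|f\|_{L^2}$, $\langle x\rangle=1+|x|$ and $D=-i\partial_x$. The symbols $\lesssim$ and $O(\cdot)$ hide constants whose dependence is specified in each section. A set is bounded in $H^\infty$ if it is bounded in every $H^s$. The differential of a map $E$ in the direction $h$ is $dE[h]$.

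The range $L^2_+$ of $\Pi$ is the Hardy space, whose elements extend holomorphically to the upper half-plane. We put $H^s_+=H^s\cap L^2_+$ and $T_\varphi f=\Pi(\varphi f)$. Throughout, $u$ is real and $g=\Pi u$, so that $u=g+\bar g$.

Let $\Dom X$ be the set of $f\in L^2_+$ with $\widehat f\in H^1(0,\infty)$. For such $f$ we define $\widehat{Xf}=i\widehat f\,'$ on $(0,\infty)$ and $\ell(f)=\widehat f(0^+)/2\pi$. Then
\begin{equation}\label{green}
Xf=xf-i\ell(f),\qquad \langle Xf,h\rangle-\langle f,Xh\rangle=-2\pi i\,\ell(f)\overline{\ell(h)} .
\end{equation}
On the Fourier side one reads $[X,D]=i$, $\ell(Df)=0$ and $[X,T_\varphi]f=i\ell(f)\Pi\varphi$. If $u\in\Sigma$, then $g\in\Dom X$ and $\ell(g)$ is real.

\subsection{The Lax operator}
The operator $L=L_u=D-T_u$ is self-adjoint on $L^2_+$, with domain $H^1_+$ and essential spectrum $[0,\infty)$. By the rules above,
\begin{equation}\label{XL}
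[X,L]f=if-i\ell(f)g,\qquad 2\pi\ell(Lf)=-\langle f,g\rangle .
\end{equation}
Let $u\in\Sigma$, and suppose that $(L+z)h=f$ with $f\in\Dom X$ and $z\notin(-\infty,0]$. Then $\widehat h=(\widehat f+\widehat{uh})/(\xi+z)$ and $xuh\in L^2$. Hence $h\in\Dom X$ and $Xh\in H^1_+$, so \eqref{XL} applies to resolvents and to eigenfunctions.

The next lemma collects identities of Wu \cite{Wu} and of Fokas and Ablowitz \cite{FA}.

\begin{lemma}\label{eig}
Let $u\in\Sigma$ and let $\lambda=-c/2<0$ be an eigenvalue of $L$. Then $\lambda$ is simple. Let $g_\lambda$ be the projection of $g$ on its eigenspace, let $\cR$ be the reduced resolvent at $\lambda$, and put $h^{(n)}=\cR^n(g-g_\lambda)$ for $n\ge0$. Then $\ell(g_\lambda)=1$ and $\|g_\lambda\|^2=\pi c$. Moreover $p=\langle Xg_\lambda,g_\lambda\rangle/\pi c$ has imaginary part $-1/c$, and
\begin{equation}\label{FA}
Xg_\lambda=pg_\lambda+ih^{(1)},\qquad g_\lambda=\frac i{x-p}\,(1+h^{(1)}).
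\end{equation}
\end{lemma}

\begin{proof}
An eigenfunction $f$ satisfies $(L-\lambda)Xf=i\ell(f)g-if$, and so $\|f\|^2=\ell(f)\langle g,f\rangle$. Thus no eigenfunction is orthogonal to $g$. It follows that $\lambda$ is simple, $g_\lambda\ne0$ and $\ell(g_\lambda)=1$. The values of $\|g_\lambda\|^2$ and $\Im p$ come from \eqref{XL} and \eqref{green}. Finally, $(L-\lambda)Xg_\lambda=i(g-g_\lambda)$ gives \eqref{FA}.
\end{proof}

\subsection{The equation on the Hardy space}
Consider the skew-symmetric operators
\[
P=P_u=iD^2+P_1,\qquad P_1=-2i(gD+DT_{\bar g}),\qquad \cA=\alpha\partial_x^3+2i\beta DT_uD .
\]
The Lax pair of the Benjamin-Ono equation, in the form of \cite{KLV}, consists of the identities $\Pi B(u)=Pg$ and $[P,L]=-T_{B(u)}$. Since $\Pi(u|D|u+\frac12|D|u^2)=2T_uDg$, we also have $\Pi Y(u)=\cA g$. Writing $Y=Y(u)$, a solution of \eqref{eq} therefore satisfies
\begin{equation}\label{lax}
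\partial_tg=(P+\e\cA)g,\qquad \partial_tL=[P,L]-\e T_Y .
\end{equation}
In particular $\|u\|$ is conserved. The commutation rules give
\[
[X,P]=-2L,\qquad [X,\cA]=3\alpha D^2-2\beta(T_uD+DT_u).
\]

Split $B=B_1+B_2$ and $Y=Y_1+Y_2$ into linear and quadratic parts, and define $\cD(g)=[L,\cA]g-\Pi(Yg)$. Expanding the commutator, we find
\begin{equation}\label{D}
\cD(g)=i\mu D\Pi(Du\,Dg)+2i\beta\big(T_{Du}T_uDg+DT_uT_{Du}g\big)-\Pi(gY_2).
\end{equation}

For $u_0\in\Sigma$, the solution $u(t)=S_\e(t)u_0$ belongs to $C^\infty(\R;H^\infty)$ by \cite[Theorem 1.1]{MP}. We set
\[
\cJ=X+2tL,\qquad J=\cJ g .
\]

\begin{lemma}\label{Jeq}
We have $u(t)\in\Sigma$, $\ell(g)$ is constant, $J\in C(\R;L^2_+)$ and
\begin{equation}\label{eqJ}
(\partial_t-P-\e\cA)J=\e[X,\cA]g+2\e t\,\cD(g).
\end{equation}
If $Z\in C^1_tL^2_+\cap C_tH^3_+$, then $f=J+Z$ satisfies the energy inequality
$\|f(t)\|\le\|f(t')\|+\int_{t'}^t\|(\partial_t-P-\e\cA)f\|$ for $t'\le t$.
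\end{lemma}

\begin{proof}
Formally this follows from \eqref{lax}. To justify it, replace $X$ by $X_\delta=i\delta^{-1}(\Pi e^{-i\delta x}-1)$, with $\delta>0$. We have
\[
[X_\delta,D]=i\Pi e^{-i\delta x},\qquad [X_\delta,T_\varphi]f=i\delta^{-1}\Pi\big(\varphi(1-\Pi)(e^{-i\delta x}f)\big).
\]
The last expression vanishes if $\varphi=\bar g$, and it is $O(\delta^{1/2})$ in $H^1$ if $f=Dg$. Hence $[X_\delta,P+\e\cA]g$ converges to $-2Lg+\e[X,\cA]g$ in $L^2$, locally uniformly in time. The energy inequality holds for the smooth functions $X_\delta g-X_{\delta'}g$, so $X_\delta g$ converges in $C_tL^2$. This gives $g\in\Dom X$, the equation \eqref{eqJ} and the energy inequality.

Finally, $\widehat g(t)-\widehat g(0)\in\xi L^2$ by \eqref{eq}. So $\ell(g)$ is constant and real, and $\widehat u\in H^1(\R)$.
\end{proof}

\begin{lemma}\label{mod}
Along a solution, let $\lambda=-c/2<0$ be an eigenvalue with normalized eigenfunction $f$. With the notation of Lemma \ref{eig},
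\begin{equation}\label{modeq}
c'=2\e\int|f|^2Y,\qquad
\Re p'=c+\frac{2\e}{\pi c^2}\Im\int Yg_\lambda\big(1+\overline{h^{(1)}}+c\,\overline{h^{(2)}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $(L-\lambda)f=0$ gives the first formula and, for a suitable choice of phase, $\partial_tf=Pf+\e\cR\Pi(Yf)$. This derivative exists in $\Dom X$, because $\widehat f=\widehat{uf}/(\xi-\lambda)$, $xu\in C_tL^2$ and $xf\in L^\infty$.

Let $k=\cR\Pi(Yg_\lambda)$. From $p=\langle Xf,f\rangle$, $[X,P]=-2L$, \eqref{green} and \eqref{FA},
\[
\pi c\,(\Re p'-c)=2\e\Re\langle k,ih^{(1)}\rangle+2\pi\e\Im\ell(k)
=2\e\Im\langle Yg_\lambda,h^{(2)}\rangle+2\pi\e\Im\ell(k).
\]
Now $(L-\lambda)k-\Pi(Yg_\lambda)$ is a real multiple of $g_\lambda$. Applying $\ell$ and using \eqref{XL}, we get
\[
\pi c\Im\ell(k)=\Im\Big(\int Yg_\lambda+\langle k,g\rangle\Big).
\]
Since $\langle k,g\rangle=\langle Yg_\lambda,h^{(1)}\rangle$, the lemma follows.
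\end{proof}

\subsection{Solitons and correctors}
Let $q=q_c=i/(x+i/c)$, so that $Q=Q_c=q+\bar q$. We have
\[
Dq=q^2,\qquad |q|^2=\tfrac c2Q,\qquad L_Qq=-\tfrac c2q,\qquad P_Qq=-c\partial_xq .
\]
From $|D|Q=Q^2-cQ$ and $Q''=3cQ^2-2Q^3$ we obtain
\[
R(Q)=2(\beta-\alpha)Q^3-\mu cQ^2-\tfrac\beta2c^2Q .
\]
Since $\Im q=\frac c2xQ$, and $\int Q_1^n$ equals $2\pi,3\pi,5\pi$ for $n=2,3,4$, it follows that
\begin{equation}\label{speed}
\frac2{\pi c^2}\Im\int Y(Q)q=\frac32(\alpha-2\beta)c^2 .
\end{equation}
The Blaschke factor $b=(x-i/c)/(x+i/c)=1-2q/c$ satisfies $\bar qb=-q$. A direct computation then gives
\begin{equation}\label{blaschke}
Db=Qb,\qquad (c\partial_x+P_Q)(bf)=b\,(c\partial_x+iD^2)f\quad\text{for }f\in H^2_+ .
\end{equation}

\begin{lemma}\label{corr}
There are $Z_c\in H^\infty_+$ and an even real function $U_c\in H^\infty$ such that
\[
-(c\partial_x+P_Q)Z_c=\cD(q),\qquad (|D|+c-2Q)U_c=R(Q).
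\]
They satisfy $|Z_c|+|Z_c'|\lesssim\langle x\rangle^{-1}$ and $|U_c|\lesssim\langle x\rangle^{-2}$, locally uniformly in $c>0$. They are $C^1$ functions of $c$ with values in $L^2$.
\end{lemma}

\begin{proof}
The function $\cD(q)$ is rational, vanishes at infinity, and has its only pole at $-i/c$. We have $\langle\cD(q),q\rangle=-\int Y(Q)|q|^2=0$ by parity, so $\cD(q)$ vanishes at $i/c$. By \eqref{XL}, $2\pi\ell(\cD(q))=-2\Re\langle\cA q,q\rangle=0$, so $\cD(q)=O(x^{-2})$. Hence the Fourier transform of $\cD(q)/b$ is $\xi e^{-\xi/c}\mathbf 1_{\xi>0}$ times a polynomial. We divide it by $-i\xi(\xi+c)$, invert the Fourier transform and multiply by $b$. By \eqref{blaschke} this gives $Z_c$, with the stated decay and with $xZ_c'\in L^2$.

The operator $|D|+c-2Q$ has essential spectrum $[c,\infty)$, and its kernel is spanned by the odd function $Q'$ \cite{BB}. This gives an even solution $U_c=(|D|+c)^{-1}(2QU_c+R(Q))$. The convolution kernel of $(|D|+c)^{-1}$ is integrable and $O(x^{-2})$, so $|U_c|+|U_c'|\lesssim\langle x\rangle^{-2}$.

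Both families are obtained from the case $c=1$ by scaling, which gives the dependence on $c$.
\end{proof}

\section{The modified energy}\label{energy}

When $\mu\neq0$, the conservation laws of the Benjamin-Ono equation lose a derivative along \eqref{eq}. We correct them by cubic terms, as Kwon \cite{Kw} did for the fifth order KdV equation. A single correction would be singular at the frequency $2/(3\alpha\e)$, where the group velocity vanishes. We avoid this by combining three consecutive laws.

\begin{proposition}\label{sob}
Let $s\ge1$ be an integer and $0\le\e\le1$. Let $u$ be a smooth solution of \eqref{eq} with $\|u\|_{H^3}\le A$ on $[0,t_*]$. Then on this interval
\[
\|u(t)\|_{H^s}\le Ce^{C\e t}(1+\|u_0\|_{H^{s+1}}),\qquad C=C(s,A).
\]
\end{proposition}

\begin{proof}
For $n\ge2$ let $E_n=\langle L^ng,g\rangle/(n+1)$, so that $dE_n[B]=0$. We view its homogeneous parts $E_n^{(m)}$, $2\le m\le n+2$, as multilinear forms in $\widehat u$ with symmetric symbols on $\xi_1+\dots+\xi_m=0$. Let $N_1\ge N_2\ge\dots$ be the ordered moduli of the frequencies. The symbol of $E_n^{(m)}$ is $O(N_1^{n+2-m})$.

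We denote by $\mathcal O_n$ any finite sum of forms of degree at least three with symbols $O(\langle N_1\rangle^n\langle N_3\rangle^2)$. Since $N_1\sim N_2$, Young's inequality gives $|\mathcal O_n|\le C(A)\|u\|_{H^{n/2}}^2$.

The cubic part of $E_n$ is
\[
C_n=-\frac1{n+1}\sum_{j+j'=n-1}\langle T_uD^jg,D^{j'}g\rangle .
\]
Here $N_1=N_2+N_3$, and up to a constant independent of $n$ the symbol is
\[
\frac{N_1^{n+1}-N_2^{n+1}-N_3^{n+1}}{(n+1)N_2N_3}=N_1^{n-1}+O(N_1^{n-2}N_3).
\]
It is a polynomial in $N_2$ and $N_3$.

Put $\Gamma_n=dC_n[B_1]=-dE_n^{(2)}[B_2]$. For three frequencies,
\[
\Big|\sum\xi_j|\xi_j|\Big|=2N_2N_3,\qquad \sum\xi_j^3=\frac32N_1\sum\xi_j|\xi_j|,
\]
and the symbol of $Y_2$ is $-\beta N_1$ times that of $B_2$. Therefore
\[
dC_n[Y_1]=-\tfrac32\alpha\Gamma_{n+1}+\mathcal O_n,\qquad dE_n^{(2)}[Y_2]=\beta\Gamma_{n+1}+\mathcal O_n .
\]

The quartic forms $dC_n[B_2]$ and $dC_n[Y_2]$ have symbols that are symmetric, odd, locally Lipschitz, and homogeneous of degrees $n$ and $n+1$. Being symmetric and odd, these symbols vanish at $(\xi,-\xi,0,0)$. They are therefore $O(N_1^{n-1}N_3)$ and $O(N_1^nN_3)$ respectively. For $m\ge4$ we have $dE_n^{(m)}[Y]=\mathcal O_n$, because $\sum\xi_j^3=O(N_1^2N_3)$ and $Y_2$ has order two. Also $dE_n^{(2)}[Y_1]=0$. With $\sigma=3\alpha\e/2$, we have shown that
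\[
\frac{dE_n}{dt}=\frac{\e\mu}2\Gamma_{n+1}+\e\mathcal O_n,\qquad
\frac{dC_n}{dt}=\Gamma_n-\sigma\Gamma_{n+1}+\mathcal O_{n-1}+\e\mathcal O_n .
\]

Take $n=2s$ and define
\[
\mathcal E=E_n-2\sigma E_{n+1}+\sigma^2E_{n+2}-\frac{\e\mu}2(C_{n+1}-\sigma C_{n+2}),\qquad
\mathcal M=\|u\|_{H^s}^2+\e^2\|u\|_{H^{s+1}}^2 .
\]
All the terms $\Gamma$ cancel in the derivative of $\mathcal E$, so $|\mathcal E'|\le C\e\mathcal M$. The quadratic part of $\mathcal E$ has symbol
\[
\xi^n\int_0^1\tau^n(1-\sigma\xi\tau)^2\,d\tau\sim\xi^n(1+\e^2\xi^2),\qquad\xi>0 .
\]
Its other terms are bounded by $C(\|u\|_{H^{s-1/2}}^2+\e\|u\|_{H^s}^2+\e^2\|u\|_{H^{s+1/2}}^2)$. By interpolation, this is at most $\delta\mathcal M+C_\delta$ for any $\delta>0$. Hence $\mathcal E+C\sim1+\mathcal M$ for a suitable $C$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{Decay estimates at fixed time}\label{decay}

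In this section $u\in\Sigma$ is a single function and $t>0$ is a parameter. We put $J=\cJ g$ and
\[
F=\Pi|g|^2+\frac{i\ell(g)}{2t},\qquad G=\Pi(J\bar g-g\bar J).
\]
These functions satisfy
\begin{equation}\label{ode}
Dg=g^2+F-\frac x{2t}g+\frac J{2t},\qquad DF=gF+\frac G{2t}.
\end{equation}
The first equation is the definition of $J$, since $Lg=Dg-g^2-\Pi|g|^2$. The same formula for $Lg$ gives $\Pi(\bar gLg-g\overline{Lg})=(D-g)\Pi|g|^2$. Inserting $2tLg=J+i\ell(g)-xg$ yields the second equation. Both equations extend to the upper half-plane.

\subsection{A pointwise bound}
We first treat the case $2t=1$, to which the general case reduces by scaling.

\begin{lemma}\label{point}
Let $2t=1$ and $\|J\|\le\nu\le1$. The constants below depend only on a bound for $|\ell(g)|$, and on $K$ where indicated.

\emph{(i)} If $K\ge1$, $x\le K$ and $0\le y\le|x|+1$, then at $z=x+iy$
\[
|g(z)|^2\le2|F(z)|\le C_K\big(1+\nu\min(|x|^{1/2},\|g\|)\big).
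\]

\emph{(ii)} Let $x_*$ be large enough, with $\|g\|\le x_*\le\nu^{-2}$. If $L$ has no spectrum in $(-2x_*,-1)$, then $|g(x)|\le C$ for $0\le x\le x_*$.
\end{lemma}

\begin{proof}
We may assume $g\ne0$. For $y>0$, the Cauchy and Poisson formulas give
\begin{equation}\label{herg}
|g(z)|^2\le2\Re F(z)=\frac y\pi\Big\|\frac g{\cdot-z}\Big\|^2,\qquad
|J(z)|\le\frac\nu{\sqrt y},\qquad |G(z)|\le\nu\sqrt{\frac{|F(z)|}y}.
\end{equation}
In particular $F(z)\ne0$.

\smallskip\noindent\emph{Proof of} (i). Let $\phi=1/F$ and $\psi=g/F$. Since $\partial_y=-D$ on holomorphic functions, \eqref{ode} becomes
\begin{equation}\label{lin}
\partial_y\phi=\psi+e_1,\qquad \partial_y\psi=-1+z\psi+e_2,
\end{equation}
with $e_1=G\phi^2$ and $e_2=G\phi\psi-J\phi$. By \eqref{herg},
\[
|\psi|^2\le2\Re\phi,\qquad |e_1|\le\nu|\phi|^{3/2}y^{-1/2},\qquad |e_2|\le3\nu|\phi|y^{-1/2}.
\]
Fix $x\le K$ and $0<y_0\le|x|+1$. Put $\delta=|\phi(x+iy_0)|$ and $w=\min(|x|,\|g\|^2)$. Let $\Lambda$ be a large absolute constant. We suppose that $\delta(1+\nu w^{1/2})$ is small in terms of $\Lambda$, $K$ and $\ell(g)$, and we derive a contradiction. The implicit constants in this argument are absolute and independent of $\Lambda$.

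Consider an interval $[y_0,y_0+\tau]$ on which
\begin{equation}\label{stop}
|\phi|\le\Lambda\delta\qquad\text{and}\qquad\Theta:=\int_{y_0}^{y_0+\tau}|\psi|\,dy\le\Lambda\delta .
\end{equation}
Integrating the equation for $\psi$, we get
\begin{equation}\label{tau}
\tau\le2\sup|\psi|+(2|x|+1+\tau)\Theta+6\Lambda\delta\tau^{1/2},
\end{equation}
and so $\tau\lesssim(\Lambda\delta)^{1/2}+\Lambda\delta|x|$. Also $(\Lambda\delta)^{-1}\le|F|\le|\ell(g)|+\|g\|^2/y$ gives $\tau\lesssim\Lambda\delta\|g\|^2$. Thus $\tau\lesssim(\Lambda\delta)^{1/2}+\Lambda\delta w$, and we may take $\tau$ maximal. Moreover
\[
\int(|e_1|+|\psi e_2|)\,dy\le C\nu(\Lambda\delta)^{3/2}\tau^{1/2}\le\delta .
\]

Now \eqref{lin} implies
\[
\partial_y(2\Re\phi+|\psi|^2)=2x|\psi|^2+2\Re(e_1+\bar\psi e_2).
\]
The quantity $2\Re\phi+|\psi|^2$ is at most $4\delta$ at $y_0$, and $\Re\phi\ge0$. If $x>0$, then $x\int|\psi|^2\le2K(\Lambda\delta)^{3/2}\le\delta$. If $x\le0$, the term $2x|\psi|^2$ has the favorable sign. In both cases,
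\[
\sup|\psi|^2+|x|\int|\psi|^2dy\lesssim\delta .
\]
It follows that $\Theta\lesssim\delta^{1/2}\tau$ and $|x|\Theta^2\lesssim\delta\tau$, and \eqref{tau} improves to $\tau\lesssim\delta^{1/2}+|x|\Theta$. If $|x|\Theta\le\delta^{1/2}$, the first inequality gives $\Theta\lesssim\delta$. Otherwise $\tau\lesssim|x|\Theta$, and the second one gives $\Theta\lesssim\delta$. Then $|\phi|\le2\delta+\Theta\lesssim\delta$. For $\Lambda$ large, both inequalities in \eqref{stop} are strict, which contradicts the maximality of $\tau$. The case $y=0$ follows by continuity.

\smallskip\noindent\emph{Proof of} (ii). Let $h=h(z)=(L+z)^{-1}g$ and $m(z)=\langle h,g\rangle+2\pi\ell(g)$. By \eqref{XL}, for any value of $t$,
\begin{equation}\label{Jh}
\ell(h)=\frac{m(z)}{2\pi z},\qquad \cJ h=(L+z)^{-1}(J-ih)+i\ell(h)h .
\end{equation}
For $2t=1$ we also have $\cJ h=(\cdot-z)h+g-i\ell(h)$. We multiply this by $\bar g/(\cdot-z)$, whose integral vanishes when $y=\Im z>0$, and we integrate. Using \eqref{herg},
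\begin{equation}\label{comp}
|m(z)+2\pi iF(z)|\lesssim\|\cJ h\|\,(|F(z)|/y)^{1/2}.
\end{equation}

First take $z=z_y=(-1+i)y$ with $1\le y\le x_*$. Then $\nu\le y^{-1/2}$, and $|F(z_y)|\lesssim1$ by (i) with $K=1$. Since $y\|h\|^2=|\Im m|$, \eqref{Jh} gives $\|\cJ h\|\lesssim y^{-3/2}(1+|m|)^{3/2}$. Hence
\[
1+|m(z_y)|\le C_1+C_1y^{-2}(1+|m(z_y)|)^{3/2}.
\]
At $y=x_*$ we have $1+|m|\lesssim1+\|g\|^2/x_*\lesssim x_*$, so the last term can be absorbed and $1+|m|\le2C_1$. By continuity, this bound persists for $K\le y\le x_*$, where $K$ is a large constant.

Next take $z=x+ix^{-3}$ with $K\le x\le x_*$. Every $\lambda$ in the spectrum of $L$ satisfies $|\lambda+z|\gtrsim|\lambda|+x\gtrsim|\lambda+z_x|$. Therefore $\|h(z)\|\lesssim\|h(z_x)\|\lesssim x^{-1/2}$, and the resolvent identity gives $|m(z)|\lesssim1$. By \eqref{Jh}, $\|\cJ h(z)\|\lesssim x^{-3/2}$. So \eqref{comp} yields $|F(z)|\le C_2$, with $C_2$ independent of $K$.

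Finally, $|\partial_yF|\lesssim|F|^{3/2}+|F|^{1/2}y^{-1/2}$ by \eqref{ode} and \eqref{herg}. If $K$ is large, this implies $|F(x+iy)|\le2C_2$ for $0\le y\le x^{-3}$, and so $|g(x)|\lesssim1$. The range $0\le x\le K$ is covered by (i).
\end{proof}

\subsection{Decomposition into solitons and radiation}
We now assume that $u$ lies in a fixed bounded subset of $H^\infty$ and that $|\ell(g)|$ is bounded. We also assume that, for some fixed $N\ge0$ and $\kappa>0$,
\begin{equation}\label{gap}
\parbox{0.85\textwidth}{$L$ has $N$ eigenvalues $-c_j/2\le-\kappa$, at mutual distances at least $\kappa$, and the rest of its spectrum lies in $[-(2t)^{-1/2},\infty)$.}
\end{equation}
Let $g_j$, $h_j^{(n)}$ and $p_j=x_j-i/c_j$ be given by Lemma \ref{eig}, and define
\[
q_j=\frac i{x-p_j},\qquad r=g-\sum_{j=1}^Nq_j,\qquad \omega_j=|q_j|,\qquad
\|f\|_{j,n}=\sum_{a=0}^n\|\omega_j\partial_x^af\| .
\]

\begin{proposition}\label{dec}
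Suppose that $M:=1+\|J\|\le M_*$. There is $t_1$, depending on $M_*$ and on the fixed quantities above, such that the following estimates hold if $t\ge t_1$, with implicit constants independent of $M_*$:
\begin{gather}
\|r\|_{L^\infty}^2+\sup_{x\le0}|F|\lesssim M/t,\qquad |x_j-c_jt|\lesssim M,\label{d1}\\
\|g_j-q_j\|_{H^2}+\|h_j^{(1)}\|_{j,2}+\|h_j^{(2)}\|_{j,2}+\|g-q_j\|_{j,1}\lesssim M/t,\label{d2}\\
\sup_{x\ge2\theta t}|r|\le C_\theta M/t\qquad\text{if }\theta\ge2t^{-1/2}.\label{d3}
\end{gather}
Moreover, there is $k\in H^4_+$ such that
\begin{equation}\label{d4}
\|k\|_{H^4}\lesssim1,\qquad \|k\|_{H^1}+\sum_j\|r-k\|_{j,2}\lesssim M/t .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Near the solitons.} Put $k_0=(D+1)^{-1}J/2t$. On the circle $|z-c_j/2|=\kappa/2$, the function $h(z)=(L+z)^{-1}g$ is bounded in $H^\infty$ and $\ell(h(z))$ is bounded. The operator
\[
(L+z)^{-1}-(D+1)^{-1}=(D+1)^{-1}(1-z+T_u)(L+z)^{-1}
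\]
is bounded from $L^2_+$ to $H^2_+$. So \eqref{Jh} gives $\|\cJ h(z)-2tk_0\|_{H^2}\lesssim M$ on the circle. The Laurent coefficients of $h(z)$ at $c_j/2$ are $g_j,h_j^{(1)},-h_j^{(2)},h_j^{(3)},\dots$. By Cauchy's formula,
\[
\|\cJ g_j\|_{H^2}+\|\cJ h_j^{(1)}-2tk_0\|_{H^2}+\|\cJ h_j^{(2)}\|_{H^2}+\|\cJ h_j^{(3)}\|_{H^2}\lesssim M,
\]
and $|\ell(h_j^{(n)})|\lesssim1$ for $n\le3$. Since $\cJ g_j=(p_j-c_jt)g_j+ih_j^{(1)}$, we get $|x_j-c_jt|\lesssim M$. In particular, $\|q_{j'}\|_{j,2}\lesssim1/t$ for $j'\ne j$.

By the definition of $\cJ$,
\begin{equation}\label{ell}
2t(L+z)f=\cJ f+i\ell(f)-(x-2tz)f .
\end{equation}
We take $z=c_j/2$ and $f=h_j^{(n)}$ with $n=1,2,3$. The left-hand side is then $2th_j^{(n-1)}$, and $\omega_j|x-c_jt|\lesssim M$. Therefore
\[
\|g-g_j-k_0\|_{j,2}+\|h_j^{(1)}\|_{j,2}+\|h_j^{(2)}\|_{j,2}\lesssim M/t .
\]
We have $g_j-q_j=q_jh_j^{(1)}$ by \eqref{FA}, and $\|k_0\|_{H^1}\lesssim M/t$. This gives \eqref{d2} and $\|r-k_0\|_{j,2}\lesssim M/t$.

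To obtain \eqref{d4}, let $k=\chi k_0$ with the holomorphic cutoff
\[
\chi=1-\prod_{j=1}^N\frac{x-p_j}{x+it}.
\]
For $a\le4$ we have $|\partial_x^a\chi|\lesssim t/(|x|+t)$ and $\omega_j|\partial_x^a(1-\chi)|\lesssim1/(|x|+t)$. Moreover
\[
2tk_0=x(D+1)^{-1}g-i\ell(g)+i(D+1)^{-2}g+2t(D+1)^{-1}Lg,
\]
so $\|(|x|+t)^{-1}\partial_x^ak_0\|\lesssim1/t$. Hence $\|k\|_{H^4}\lesssim1$ and $\|k-k_0\|_{j,2}\lesssim1/t$, which proves \eqref{d4}.

\smallskip\noindent\emph{The region $x\ge2\theta t$.} Consider
\[
f(z)=(L+z)^{-1}\Big(g-\sum_jg_j\Big)=h(z)-\sum_j\frac{g_j}{z-c_j/2},
\]
which is holomorphic across the points $c_j/2$. We have $\|\cJ f(z)\|_{H^1}+|\ell(f(z))|\le C_\theta M$ for all real $z\ge\theta$. This follows from \eqref{Jh} on and outside the circles, and from the maximum principle inside them. Evaluating \eqref{ell} at $x=2tz$ gives $|g-\sum g_j|\le C_\theta M/t$ for $x\ge2\theta t$. Together with \eqref{d2}, this proves \eqref{d3}.

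\smallskip\noindent\emph{The region $x\le2\theta t$.} Fix $\theta=\min(\kappa/4,M_*^{-2})$. For $t\ge t_1$, \eqref{d3} gives $|r|\le t^{-1/2}$ on $x\ge2\theta t$, while $|q_j|\lesssim1/t$ on $x\le2\theta t$.

Let $\tilde u(x)=\sqrt{2t}\,u(\sqrt{2t}\,x)$ and $\tilde g=\Pi\tilde u$. Then $(X+L_{\tilde u})\tilde g=J(\sqrt{2t}\,\cdot)$ and $\ell(\tilde g)=\ell(g)$, and the spectrum is multiplied by $\sqrt{2t}$. We apply Lemma \ref{point} to $\tilde u$, with $\nu=M(2t)^{-1/4}$ and $x_*=\theta\sqrt{2t}$. Since $\nu\|\tilde g\|=M\|g\|$, part (i) gives $|g|^2+|F|\lesssim M/t$ for $x\le0$. Part (ii) gives $|g|^2\lesssim1/t$ for $0\le x\le2\theta t$. This proves \eqref{d1}.
\end{proof}

\section{The vector field estimate}\label{vf}

Fix $u_0\in\Sigma$ and positive numbers $T,A,M_*$. Let $u(t)=S_\e(t)u_0$ and $M(t)=1+\|J(t)\|$. Let $\lambda_1(t)\le\lambda_2(t)\le\dots\le0$ be the min-max levels of $L_{u(t)}$. They are continuous in $t$, and $\lambda_N(0)<\lambda_{N+1}(0)=0$.

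In this section and the next, $\e\ge0$ is small, $\e t_*\le T$, and we assume that on $[0,t_*]$
\begin{equation}\label{boot}
\|u(t)\|_{H^3}\le A,\qquad M(t)\le M_*,\qquad \max_{n\le N+1}|\lambda_n(t)-\lambda_n(0)|\le\e^{2/3}.
\end{equation}
By Proposition \ref{sob}, $u(t)$ stays in a bounded subset of $H^\infty$ that depends only on $u_0$, $A$ and $T$. For small $\e$ we have $\e^{2/3}\le(2t)^{-1/2}$, so \eqref{gap} holds with $\kappa=\kappa(u_0)$. Thus Proposition \ref{dec} applies for $t_1\le t\le t_*$. The parameters $c_j$ and $x_j$ now depend on time, and Lemma \ref{mod} gives
\begin{equation}\label{rough}
|c_j'|+|x_j'-c_j|\lesssim\e\quad\text{on }[0,t_*].
\end{equation}
The implicit constants of this section depend on $u_0$, $A$ and $T$, but not on $M_*$ or $\e$.

We first remove the quadratic part of $\cD$. Let $\cN(g)=D(g^2)+\Pi(\bar gDg)$. The Leibniz rule gives
\[
d\cN[iD^2g]-iD^2\cN(g)=-2iD\Pi(Du\,Dg).
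\]
By \eqref{D}, the following expression is therefore cubic:
\begin{equation}\label{C}
\begin{split}
\cC(g):={}&\cD(g)+\tfrac\mu2\big(d\cN[Pg]-P\cN(g)\big)\\
={}&2i\beta\big(T_{Du}T_uDg+DT_uT_{Du}g\big)-\Pi(gY_2)+\tfrac\mu2\big(d\cN[P_1g]-P_1\cN(g)\big).
\end{split}
\end{equation}

\begin{lemma}\label{cubic}
For $t_1\le t\le t_*$ we have $\|\cC(g)-\sum_j\cC(q_j)\|\lesssim M/t$.
\end{lemma}

\begin{proof}
By \eqref{C}, $\cC(g)$ is a linear combination of terms
\begin{equation}\label{term}
\Pi\big(\partial_x^{a_1}f_1\cdot\Pi'(\partial_x^{a_2}f_2\cdot\partial_x^{a_3}f_3)\big),\qquad a_1+a_2+a_3=2,\quad a_1\le1,
\end{equation}
where each $f_n$ is $g$ or $\bar g$, and $\Pi'$ is $\Pi$ or $1-\Pi$.

\smallskip\noindent\emph{No loss of derivatives.} We claim that $\|d\cC[k]\|\lesssim\|k\|_{H^1}$ at every point $g$ of a bounded subset of $H^4_+$. Only the terms with two derivatives on $k$ or $\bar k$ need attention.

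For $\varphi\in H^2$, the operator $[\Pi,\varphi]\partial_x$ is bounded on $L^2$, because $|\eta|\le|\xi-\eta|$ when $\xi\eta<0$. We may therefore move the projections onto $k$ or $\bar k$, with an error $O(\|k\|_{H^1})$. The terms with $D^2\bar k$ then disappear. In the second line of \eqref{C}, the first two terms contribute $2i\beta ug\,D^2k$ and $-2i\beta ug\,D^2k$. Each of $d\cN[P_1g]$ and $P_1\cN(g)$ contributes $-2iu(2g+\bar g)D^2k$. The total is zero, which proves the claim.

With $k$ as in \eqref{d4}, we deduce that $\|\cC(g)-\cC(g-k)\|\lesssim M/t$.

\smallskip\noindent\emph{Expansion.} Write $g-k=\rho+\sum q_j$, where $\rho=r-k$. Then $\|\rho\|_{H^4}\lesssim1$ and $\|\rho\|_{L^\infty}^2+\|\rho\|_{j,2}\lesssim M/t$. We expand \eqref{term}, ignoring conjugations. The terms whose three factors are the same $q_j$ add up to $\sum\cC(q_j)$. Since $|\partial_x^aq_j|\lesssim\omega_j$, the other terms are estimated as follows.

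If one of $f_2,f_3$ is $q_j$ and the other is $\rho$ or $q_{j'}$ with $j'\ne j$, then the inner product is $O(M/t)$ in $L^2$.

If $f_2=f_3=q_j$, then $\Pi'(\cdots)$ is a rational function bounded by $C\omega_j$. Here $f_1$ is $\rho$ or $q_{j'}$, so $\|f_1\|_{j,1}\lesssim M/t$.

If $f_2=f_3=\rho$ and $f_1=q_j$, let $\Phi$ be the inner product. The commutator $[\Pi',q_j]\Phi$ is a constant multiple of $q_j\int q_j\Phi$. Hence
\[
\|\omega_j\Pi'\Phi\|\lesssim\|\omega_j\Phi\|_{L^1\cap L^2}\lesssim\|\rho\|_{j,2}\|\rho\|_{H^3}\lesssim M/t .
\]

If all three factors are $\rho$, we use $a_1\le1$, the boundedness of $\Pi'$ on $L^2$ and $L^4$, and the inequality $\|\rho'\|_{L^4}^2\lesssim\|\rho\|_{L^\infty}\|\rho''\|$. This gives the bound $\|\rho\|_{L^\infty}^2\|\rho''\|\lesssim M/t$.
\end{proof}

\begin{proposition}\label{Jbound}
There is $C_0=C_0(u_0,A,T)\ge1$ such that $M(t)\le C_0M(t_1)$ for $t_1\le t\le t_*$.
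\end{proposition}

\begin{proof}
Define
\[
\mathcal Z_j=Z_{c_j}(\cdot-x_j)+\tfrac\mu2\cN(q_j),\qquad
\tilde J=J+\mu\e t\,\cN(g)-2\e t\sum_j\mathcal Z_j .
\]
Since $\e t\le T$, we have $\|\tilde J-J\|\lesssim1$. By Lemma \ref{corr} and $P_Qq=-c\partial_xq$,
\[
-(c_j\partial_x+P_{2\Re q_j})\mathcal Z_j=\cC(q_j).
\]
Also $\|(P_u-P_{2\Re q_j})\mathcal Z_j\|\lesssim\|g-q_j\|_{j,1}$. Using \eqref{d2} and \eqref{rough}, we get
\[
(\partial_t-P-\e\cA)\mathcal Z_j=\cC(q_j)+O_{L^2}(\e+M/t).
\]
Combining this with \eqref{eqJ}, \eqref{C} and Lemma \ref{cubic}, we obtain
\[
(\partial_t-P-\e\cA)\tilde J=2\e t\Big(\cC(g)-\sum_j\cC(q_j)\Big)+O_{L^2}(\e M+\e^2t)=O_{L^2}(\e M).
\]
The energy inequality of Lemma \ref{Jeq} and Gronwall's lemma give the result.
\end{proof}

\section{The solitons and the radiation}\label{asy}

We keep the assumption \eqref{boot} and consider $t_1\le t\le t_*$. Constants may now depend on $M_*$. We write $o(1)$ for a quantity that tends to zero as $t\to\infty$, uniformly in $\e$ and $t_*$.

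\subsection{Small eigenvalues}
The perturbation may push an eigenvalue out of the continuous spectrum. The next lemma shows that such an eigenvalue stays too small to violate \eqref{gap}.

\begin{lemma}\label{small}
If $\lambda_{N+1}(t)<0$, then $|\lambda_{N+1}'(t)|\lesssim\e t^{-3/4}$.
\end{lemma}

\begin{proof}
Let $f$ be a normalized eigenfunction for $\lambda=\lambda_{N+1}$. Put $b=\prod_j(x-\bar p_j)/(x-p_j)$ and $\tilde f=\Pi(\bar bf)$. Then $f-b\tilde f$ is the projection of $f$ on the span of the almost orthogonal functions $q_j$. Since $\langle f,q_j\rangle=\langle f,q_j-g_j\rangle$, \eqref{d2} gives $\|f-b\tilde f\|\lesssim1/t$.

By \eqref{blaschke}, $L(b\varphi)=bD\varphi-\Pi(2\Re r\cdot b\varphi)$ for $\varphi\in H^1_+$. Pairing with $f$, we get
\[
\|D\tilde f\|\le\|(D-\lambda)\tilde f\|\le2\|r\|_{L^\infty}\lesssim t^{-1/2},
\]
and so $\|\tilde f\|_{L^\infty}\lesssim t^{-1/4}$. Therefore
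\[
\int|f|^2Y=-\int\partial_x|\tilde f|^2\,R(u)+O(t^{-1})=O(t^{-3/4}),
\]
and we conclude with \eqref{modeq}.
\end{proof}

\subsection{The soliton parameters}
To locate a soliton at time $T/\e$ up to a vanishing error, we need its speed up to $o(\e)$.

\begin{lemma}\label{param}
Let $W_j=2|g_j|^2/c_j$, so that $c_j'=\frac\e\pi\int W_jY$. Then $\int W_jY=O(1/t)$. There is a function $I_j(t)=O(1/t)$ such that
\begin{equation}\label{cj}
\int W_jY=I_j'+O(t^{-2})+\e\,o(1).
\end{equation}
Moreover
\begin{equation}\label{xj}
x_j'=c_j+\e\big(\tfrac32(\alpha-2\beta)c_j^2+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$ from $W$, $\omega$ and $h^{(n)}$. We write $Q$ and $U$ for $Q_{c_j}(\cdot-x_j)$ and $U_{c_j}(\cdot-x_j)$, and we put $\eta=u-W$. By \eqref{FA}, $W=Q|1+h^{(1)}|^2$. So \eqref{d2} gives, for $a\le2$,
\begin{equation}\label{W}
|\partial_x^aW|\lesssim\omega^2,\qquad \|\omega^{-1}\partial_x^a(W-Q)\|+\|\eta\|_{j,1}\lesssim1/t .
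\end{equation}

The map $R$ is the gradient of a translation invariant functional. Hence $\int W_xR(W)=0$, the differential of $R$ at $W$ is symmetric, and it sends $W_x$ to $\partial_xR(W)$. Expanding $R(W+\eta)$, we find
\[
\int WY=\int R(W)\eta_x-\beta\int\Big(\eta\,|D|(W_x\eta)+\tfrac12\eta^2|D|W_x\Big).
\]
We estimate this by means of \eqref{W}, the bound $|D|Q_x=O(\omega^2)$, and the inequality $\|\omega^{-1}|D|f\|\lesssim\|\omega^{-1}f'\|+\|f\|$. The result is
\begin{equation}\label{WY}
\int WY=\int R(Q)\eta_x+O(t^{-2})=O(1/t).
\end{equation}

Next we show that the linear term is almost a time derivative. As a function of $u$, $W$ is the gradient of $-2\pi\lambda_j$, and $\int W\,B(u)=0$ identically. We differentiate this identity in $u$ and use the symmetry of the Hessian. This gives $dW[B]=(|D|-2u)W_x$, and therefore
\[
\partial_t\eta=(|D|-2u)\eta_x+\e(Y-dW[Y]).
\]
Let $I_j=\int U\eta$, which is $O(1/t)$. We have $\int U(u-Q)\eta_x=O(t^{-2})$, $x_j'=c_j+O(\e)$ and $c_j'=O(\e/t)$. By Lemma \ref{corr},
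\[
I_j'=\int R(Q)\eta_x+O(t^{-2}+\e t^{-1})+\e\int U(Y-dW[Y]).
\]

It remains to see that the last integral is $o(1)$. Take any sequence of pairs $(\e,t)$ with $t\to\infty$. Translate so that $x_j=0$, and pass to a subsequence along which $c_j$ converges to some $c$. By \eqref{d2}, $u\rightharpoonup Q_c$ in every $H^s$ and $g_j\to q_c$ in $L^2$. Hence $u\to Q_c$ and $Y(u)\to Y(Q_c)$ boundedly, locally uniformly and weakly in $L^2$. In particular $T_u\to T_{Q_c}$ strongly. The resolvents are uniformly bounded on a fixed circle around $-c/2$, so they converge strongly, and so does $\cR$. We have
\[
dW[Y]=\frac4{c_j}\Re\big(\bar g_j\,\cR\Pi(Yg_j)\big),
\]
so the integral converges to its value at $u=Q_c$. That value is zero, because $U_c$ is even, $Y(Q_c)$ is odd, and the map $u\mapsto W$ commutes with $x\mapsto-x$. This proves \eqref{cj}.

Along the same sequences, \eqref{d2} shows that the second integral in \eqref{modeq} converges to $\int Y(Q_c)q_c$. So \eqref{xj} follows from \eqref{speed}.
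\end{proof}

\subsection{The radiation}

\begin{lemma}\label{rad}
\emph{(i)} If $\widehat\varphi\in C_c^\infty(0,\infty)$, then
\[
\Big|\frac d{dt}\langle g(t),V_\e(t)\varphi\rangle\Big|\le C_\varphi(t^{-3/2}+\e t^{-1/2}),\qquad \langle q_j,V_\e(t)\varphi\rangle=o(1).
\]

\emph{(ii)} If $\e=0$ and $t_n\to\infty$, then $V_0(-t_n)r(t_n)$ is precompact in $L^2$.
\end{lemma}

\begin{proof}
Put $\zeta=-x/2t$ and $\cT=D-\zeta$, so that $2t\cT e^{itD^2}=e^{itD^2}x$. Let $\chi=\chi(\zeta)$ be a cutoff in $C_c^\infty(0,\infty)$, and let $\Omega$ be its support in $x$. The set $\Omega$ has length $O(t)$, and by \eqref{d1} we have $|g|\lesssim t^{-1/2}$ and $|F|\lesssim t^{-1}$ on it.

We also have $\|G\|_{L^2(\Omega)}\lesssim t^{-1/2}$. Indeed, $\|J\bar r\|\lesssim t^{-1/2}$. The function $J\bar q_j$ is $O(1/t)$ in $L^2(x<0)$ and $O(1)$ in $L^1(x>0)$, and the kernel of $\Pi$ is $O(1/t)$ between $\Omega$ and $\{x>0\}$.

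So \eqref{ode} gives, up to errors $O(t^{-3/2})$ in $L^2(\Omega)$,
\begin{equation}\label{T}
\cT(g^2)=\zeta g^2+2g^3+2gF,\qquad \cT F=-\zeta F+gF,\qquad \cT(g^3)=2\zeta g^3 .
\end{equation}

\smallskip\noindent\emph{Proof of} (i). By \eqref{T},
\[
\chi\cdot(g^2+2F)=\cT\Psi+O_{L^2}(t^{-3/2}),\qquad
\Psi=\chi\cdot\Big(\frac{g^2-2F}\zeta-\frac{g^3}{\zeta^2}\Big)=O_{L^2}(t^{-1/2}).
\]
Let $\varphi(t)=V_\e(t)\varphi=e^{itD^2}e^{\alpha\e t\partial_x^3}\varphi$. Since $\e t\le T$, the functions $e^{\alpha\e t\partial_x^3}\varphi$ are bounded in the Schwartz class and have a fixed Fourier support. Hence $\|\partial_x\varphi(t)\|_{L^\infty}\lesssim t^{-1/2}$ and $\|\cT\partial_x\varphi(t)\|\lesssim1/t$.

Choose $\chi=1$ near the support of $\widehat\varphi$. By non-stationary phase, $(1-\chi)\varphi(t)$ and $(1-\chi)\partial_x\varphi(t)$ are $O(t^{-2})$ in $L^1\cap L^2$. In particular $\langle q_j,\varphi(t)\rangle=o(1)$. By \eqref{eq},
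\[
\frac d{dt}\langle g,\varphi(t)\rangle=\langle g^2+2F,\partial_x\varphi(t)\rangle-2\beta\e\langle uDg,\partial_x\varphi(t)\rangle .
\]
The first term equals $\langle\Psi,\cT\partial_x\varphi(t)\rangle+O(t^{-3/2})$, which is $O(t^{-3/2})$. The second is $O(\e t^{-1/2})$.

\smallskip\noindent\emph{Proof of} (ii). Let $\theta>0$ be small, take $0\le\chi\le1$ with $\chi=1$ on $[\theta,1/\theta]$, and put
\[
w=\chi\cdot\big(g-(g^2-F)/\zeta\big).
\]
Since $\cT g=g^2+F+J/2t$, \eqref{T} gives $\|\cT w\|\le C_\theta/t$. Thus $e^{-itD^2}w$ is bounded in $H^1\cap L^2(x^2dx)$, and hence precompact in $L^2$. Moreover $\|w-\chi r\|\to0$.

It remains to check that $\limsup_{t\to\infty}\|(1-\chi)r\|^2\lesssim\theta$. On $|\zeta|\le\theta$ this follows from \eqref{d1}. On $\theta\le-\zeta\le1/\theta$ it follows from \eqref{d3}. On $|\zeta|\ge1/\theta$ the $q_j$ tend to zero in $L^2$, and $xg=J+i\ell(g)-2tLg$ bounds the norm of $g$ by $C\theta+o(1)$.
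\end{proof}

\section{Proof of Theorems \ref{theo1} and \ref{theo2}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{theo1}]
The numbers $c_j$ and $y_j$ of the statement are $c_j(0)$ and $x_j(0)$.

\smallskip\noindent\emph{Step 1: the case $\e=0$.} The Benjamin-Ono solution is bounded in $H^\infty$ by the conservation laws $E_n$. Its Lax spectrum is constant, and $M(t)\le M(0)$. So \eqref{boot} holds on $[0,\infty)$, and $x_j(t)=x_j(0)+c_j(0)t$ by Lemma \ref{mod}.

By Lemma \ref{rad}, $V_0(-t)r(t)$ converges weakly, and then strongly, to some $g_+\in L^2_+$. This family is bounded in $H^\infty$, so $g_+\in H^\infty$ and the convergence holds in every $H^s$. This proves \eqref{SR}, with $u_+=2\Re g_+$. By \eqref{d2} and Lemma \ref{eig},
\begin{equation}\label{mass}
\|g_+\|^2=\|\Pi u_0\|^2-\pi\sum_jc_j(0).
\end{equation}
Since $W_j=2\pi|f_j|^2$, the limit in \eqref{gamma} exists by \eqref{cj}.

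\smallskip\noindent\emph{Step 2: choice of the constants.} Fix $T>0$ and let
\[
A=1+\sup_{t\ge0}\|S(t)u_0\|_{H^3}+2\sum_j\|Q_{c_j(0)}\|_{H^3}+2\|u_+\|_{H^3}.
\]
Let $C_0$ be given by Proposition \ref{Jbound}, and put $M_*=C_0(M(0)+1)+1$. This is legitimate because $C_0$ does not depend on $M_*$. These choices determine $t_1$. For small $\e>0$, let $t_*=t_*(\e)\in(0,T/\e]$ be the largest time up to which \eqref{boot} holds.

By Lemma \ref{Jeq}, $M(t)\le M(0)+C\e(1+t_1)^2$ for $t\le\min(t_1,t_*)$. Proposition \ref{Jbound} then gives $M<M_*$ on $[0,t_*]$ when $\e$ is small. By Lemmas \ref{mod}, \ref{small} and \ref{param}, for $n\le N+1$,
\[
|\lambda_n(t)-\lambda_n(0)|\lesssim\e(t_1+t^{1/4})\lesssim\e^{3/4}.
\]
So the last two inequalities of \eqref{boot} are strict on $[0,t_*]$.

We shall prove \eqref{main} with $t_*$ in place of $T/\e$. By the choice of $A$, the first inequality of \eqref{boot} is then strict as well. Hence $t_*=T/\e$ for small $\e$, and the theorem follows. Its last assertion is \eqref{d1}.

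\smallskip\noindent\emph{Step 3: the limit.} All the functions in \eqref{main} are bounded in $H^\infty$ on $[0,t_*]$. It is therefore enough to prove convergence in $L^2$ along any sequence $\e=\e_n\to0$, $t_n\le t_*(\e_n)$.

The $L^2$ energy estimate for the difference of the two solutions, with $\e Y$ as a source term, gives
\begin{equation}\label{short}
\|S_\e(t)u_0-S(t)u_0\|\lesssim\e\, e^{Ct}.
\end{equation}
This settles the case of bounded $t_n$, because then $\Delta_\e(t_n)\to0$. Assume now that $t_n\to\infty$, and fix a large $t_0$.

By \eqref{modeq}, \eqref{short} and the continuity of the spectral projections,
\[
\frac{c_j(t_0)-c_j(0)}\e\longrightarrow2\int_0^{t_0}\!\!\int|f_j(t)|^2\,Y(S(t)u_0)\,dx\,dt .
\]
Integrating \eqref{cj} and using $\e t_*\le T$, we see that
\[
\sup_{t_0\le t\le t_*}\frac{|c_j(t)-c_j(t_0)|}\e\longrightarrow0\quad\text{as }t_0\to\infty,
\]
uniformly in $\e$. We insert these two facts in \eqref{xj} and integrate over $[t_0,t_n]$. The interval $[0,t_0]$ contributes $O(\e t_0^2)$ to the error, by \eqref{rough}. Letting $n\to\infty$ and then $t_0\to\infty$, we obtain
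\begin{equation}\label{lim1}
c_j(t_n)\to c_j(0),\qquad x_j(t_n)-x_j(0)-\big(c_j(0)+\e\gamma_j\big)t_n\to0 .
\end{equation}

For $\widehat\varphi\in C_c^\infty(0,\infty)$, Lemma \ref{rad} gives
\[
\big|\langle g(t_n),V_\e(t_n)\varphi\rangle-\langle g(t_0),V_\e(t_0)\varphi\rangle\big|\le C_\varphi(t_0^{-1/2}+\e^{1/2}).
\]
We take the same two limits, using \eqref{short} and Step 1. This shows that $V_\e(-t_n)r(t_n)\rightharpoonup g_+$ in $L^2$. On the other hand, by \eqref{d2}, the conservation of $\|g\|$ and \eqref{mass},
\[
\|r(t_n)\|^2=\|\Pi u_0\|^2-\pi\sum_jc_j(t_n)+O(1/t_n)\longrightarrow\|g_+\|^2 .
\]
Hence $\|r(t_n)-V_\e(t_n)g_+\|\to0$. Since $u=\sum_jQ_{c_j}(\cdot-x_j)+2\Re r$, this fact, \eqref{lim1} and \eqref{SR} give the required convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Equation \eqref{eq} is invariant under $(t,x)\mapsto(-t,-x)$, so it suffices to consider $t\ge0$. We have $\|\Delta_\e(t)\|_{H^s}\le C_s\e t$. The first two assertions follow from Theorem \ref{theo1} with $T=1$, together with the conservation of the $L^2$ norm when $\e t\ge1$.

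For the converse, suppose that $\e T_\e\ge\tau>0$ along a sequence, and take $t=\tau/\e$. Free waves with $H^1$ data tend to zero in $L^\infty$, so they are asymptotically orthogonal to the solitons. By Theorem \ref{theo1},
\[
\|S_\e(t)u_0-S(t)u_0\|^2\longrightarrow\sum_{j=1}^N\|Q_{c_j}(\cdot-\gamma_j\tau)-Q_{c_j}\|^2+\big\|(e^{\alpha\tau\partial_x^3}-1)u_+\big\|^2 .
\]
This limit is positive unless $u_+=0$. By \eqref{mass} and Lemma \ref{eig}, $u_+=0$ means that $\Pi u_0$ is a linear combination of eigenfunctions of $L_{u_0}$. By a theorem of Sun \cite[Theorem 4.8]{Su}, $u_0$ is then a finite sum of translated soliton profiles; see also \cite[Section 2]{GGM}.
\end{proof}

\end{document}
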